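# Arbitrary covering functors preserve finite representation type, but not tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F\colon A\to B$ be any covering functor of locally bounded categories over any field. We prove that $A$ is locally representation-finite if and only if $B$ is. In that case the push-down functor induces a covering of the categories of indecomposable modules and preserves almost split sequences. For tameness, both implications fail for general coverings of degree two, in every characteristic. For balanced coverings we prove a converse of the tameness theorem of de la Peña and Redondo in two cases.

## 1. Introduction

Let $k$ be a field and let $A,B$ be locally bounded $k$-categories. A $k$-linear functor $F\colon A\to B$ is a *covering functor* [BG] if it is onto on objects and induces bijections
$$\bigoplus_{Fb'=j}A(a,b')\to B(Fa,j),\qquad \bigoplus_{Fa'=i}A(a',b)\to B(i,Fb).$$
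It is *balanced* [PR] if every $f\in B(Fa,Fb)$ has the same component in $A(a,b)$ under both bijections. It has *degree* $n$ if all its fibres have $n$ objects.

Modules are covariant functors. We write $\operatorname{mod}A$ for the modules of finite total dimension, and indecomposable modules are always taken in $\operatorname{mod}A$. The pull-up $F_\bullet U=UF$ has a left adjoint $F_\lambda$ and a right adjoint $F_\rho$. The push-down $F_\lambda$ is exact, and
$$F_\lambda X(i)=\bigoplus_{Fa=i}X(a),\qquad F_\lambda A(a,-)=B(Fa,-).$$

### Previous results

Suppose that $k$ is algebraically closed.

*Finite type.* For Galois coverings, $A$ is locally representation-finite if and only if $B$ is (Gabriel [G], Martínez-Villa and de la Peña [MP]). De la Peña and Redondo [PR, Theorem 0.2(a)] extended this to coverings induced by maps of quivers with relations. For balanced coverings they proved that every $X\in\operatorname{mod}A$ is a summand of $F_\bullet F_\lambda X$ [PR, Theorem 0.1], which gives the implication from $B$ to $A$. Other special classes have been studied, notably coverings obtained from Auslander–Reiten quivers [BG] and almost Galois coverings [DH]. See [B] for a survey.

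*Tame type.* If $F$ is balanced and $B$ is tame, then $A$ is tame [PR, Theorem 0.2(b)]. This includes all Galois coverings. Converses for Galois coverings are due to Dowbor and Skowroński [DS], and to Drozd and Ovsienko [DO] for torsion-free groups. Drozd [D] announced the converse for groups without elements of order $\operatorname{char}k$. It fails for a Galois covering of degree two in characteristic two (Geiss and de la Peña [GP]).

### New results

The main theorem removes every hypothesis on the covering and on the field.

**Theorem A.** *Let $F\colon A\to B$ be any covering functor over any field. Then $A$ is locally representation-finite if and only if $B$ is. In that case:*

1. *$F_\lambda$ preserves indecomposables and induces a covering functor $\operatorname{ind}A\to\operatorname{ind}B$.*
2. *For every indecomposable $B$-module $U$ we have $F_\bullet U\cong\bigoplus X$, where $X$ runs once through the isomorphism classes with $F_\lambda X\cong U$. Hence every $X\in\operatorname{mod}A$ is a summand of $F_\bullet F_\lambda X$.*
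3. *$F_\lambda$ preserves almost split sequences, and $F_\lambda X\cong F_\rho X$ for all $X\in\operatorname{mod}A$.*

There is also a version for a single module, valid in every representation type.

**Theorem B.** *Let $F$ be any covering functor over an infinite field. Let $U$ be an indecomposable $B$-module with minimal projective presentation $P_1\to P_0$. If the maps $P_1\to P_0$ have only finitely many cokernels up to isomorphism, then $F_\bullet U$ decomposes as in Theorem A(2). In particular, $U$ is a push-down.*

In contrast, "balanced" cannot be removed from the tameness theorem of [PR].

**Theorem C.** *Over every algebraically closed field there are covering functors of degree two between finite-dimensional algebras*

1. *from a wild algebra onto a gentle, hence tame, algebra;*
2. *from a tame algebra onto a wild algebra.*

For balanced coverings, that theorem becomes an equivalence in the following cases.

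**Theorem D.** *Let $k$ be algebraically closed and let $F$ be balanced. Suppose that either*

1. *$F$ has finite degree not divisible by $\operatorname{char}k$, or*
2. *$\operatorname{char}k=0$ and $A$ is locally support-finite.*

*Then $A$ is tame if and only if $B$ is tame.*

We do not decide the converse for all balanced coverings of infinite degree.

To prove Theorems A and B we run a matrix reduction on both sides of $F$ at once. Such reductions go back to Kleiner, Roiter and Drozd; we use a variant of Crawley-Boevey's bimodules with derivation [CB]. Lifting a reduction along a *Galois* covering is the method of [DO]. Here no group is needed, because each reduction step is governed by a forest, and coverings of forests are trivial.

## 2. Frames

A *KS category* is a skeletally small, Hom-finite, additive $k$-category with split idempotents. We write bimodule actions as compositions.

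Let $F\colon K\to K'$ be a $k$-linear functor between KS categories, with radicals $J$ and $J'$. A *frame* of $z\in K'$ is a nonempty family of objects $z_t\in K$ and isomorphisms $\phi_t\colon Fz_t\to z$ such that, for all $y\in K$, the maps
$$
\begin{aligned}
\bigoplus_tK(y,z_t)&\to K'(Fy,z), &(f_t)&\mapsto\sum\phi_tF(f_t),\\
\bigoplus_tK(z_t,y)&\to K'(z,Fy), &(g_t)&\mapsto\sum F(g_t)\phi_t^{-1}
\end{aligned}\tag{1}
$$
are bijective. The frame is *reduced* if the $z_t$ are pairwise non-isomorphic. We call $F$ a *KS covering* if it kills no nonzero object and every indecomposable of $K'$ has a reduced frame. For example, a covering functor $A\to B$ gives a KS covering $F_\lambda\colon\operatorname{proj}A\to\operatorname{proj}B$.

Let $F$ be a KS covering. Let $V,V'$ be bimodules over $K,K'$, with a bimodule map $V\to V'(F-,F-)$, also written $F$. The formulas in (1) then define maps with $V,V'$ in place of $K,K'$. We call the pair $(V,V')$ *covered* if these maps are bijective for one frame of each indecomposable of $K'$.

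Where the arguments for the two maps in (1) are dual, we give only the first.

**Lemma 1.** *If $(V,V')$ is covered, then the maps (1) for $(V,V')$ are bijective for every frame of every object.*

*Proof.* Consider the natural map
$$\mu_z\colon K'(F-,z)\otimes_KV(y,-)\to V'(Fy,z),\qquad g\otimes v\mapsto gF(v).$$
Any frame of $z$ identifies $K'(F-,z)$ with $\bigoplus_tK(-,z_t)$. By Yoneda's lemma it identifies $\mu_z$ with the first map in (1) for $(V,V')$. So $\mu_z$ is bijective for indecomposable $z$, and by additivity for all $z$. ∎

For indecomposable $x\in K$ let $D_x=K(x,x)/J(x,x)$, and similarly in $K'$.

**Lemma 2.**

(a) *Let $z\in K'$ be indecomposable with a frame $(z_t,\phi_t)$. If $y\in K$ is indecomposable and $z$ is a summand of $Fy$, then $y\cong z_t$ for some $t$.*

(b) *A KS covering is faithful, preserves indecomposables, maps $J$ into $J'$, and induces isomorphisms $D_x\cong D_{Fx}$. The pair $(J,J')$ is covered.*

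*Proof.* First let $f\colon y\to z_t$ be such that $\phi_tF(f)$ has a section. Write the section as $\sum_sF(g_s)\phi_s^{-1}$. Then $\sum_sF(fg_s)\phi_s^{-1}=\phi_t^{-1}$, so $fg_t=1$ by (1). If $y$ is indecomposable, it follows that $f$ is invertible.

(a) Write a split epimorphism $Fy\to z$ as $\sum\phi_tF(f_t)$. Since $K'(z,z)$ is local, one of the terms is a split epimorphism. Now apply the first paragraph.

(b) By (a), every indecomposable of $K$ is isomorphic to a member of a reduced frame of an indecomposable. So $F$ preserves indecomposables, and it is faithful by (1). The first paragraph gives $FJ\subseteq J'$.

Let $y$ be indecomposable and take a reduced frame of an indecomposable $z$. If the maps $f_t\colon y\to z_t$ are not all radical, then exactly one of them is invertible, so $\sum\phi_tF(f_t)$ is invertible. Hence (1) restricts to a bijection on radicals. Factoring out the radicals and taking $y=z_t$ gives $D_{z_t}\cong D_z$. ∎

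## 3. Bimodule problems

A *problem* $E=(K,M,d)$ consists of a KS category $K$, a $K$-bimodule $M$ with finite-dimensional values, and linear maps $d\colon K(x,y)\to M(x,y)$ satisfying $d(gf)=(dg)f+g\,df$. We also require a twisting axiom.

**(T)** For all $x\in K$ and $m\in M(x,x)$ there are an object $x^m$ and an isomorphism $u\colon x\to x^m$ in $K$ with $du=um$.

For $f\colon x\to y$ and twists $u\colon x\to x^m$, $u'\colon y\to y^{m'}$, the Leibniz rule gives
$$d(u'fu^{-1})=u'(df+m'f-fm)u^{-1}.\tag{2}$$

Call $f$ *closed* if $df=0$. Let $Z(E)$ be the category with the objects of $K$ and the closed morphisms. If a closed morphism is invertible in $K$, its inverse is closed.

The category $Z(E)$ is again KS:

* Given a direct sum in $K$ with inclusions $i_r$ and projections $p_r$, twist it by $-\sum(di_r)p_r$. By (2) the inclusions become closed. Differentiating $p_ri_s=\delta_{rs}$ then shows that the projections are closed too.
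* Given a closed idempotent $e=ip$ with $pi=1$, we have $di=d(ei)=ip\,di$. Twisting the source of $i$ by $p\,di$ makes $i$ closed. Then $0=de=i\,dp$ shows that $p$ is closed.

Call $E$ *locally finite* if each indecomposable of $K$ is a $K$-summand of only finitely many indecomposables of $Z(E)$, counted up to isomorphism in $Z(E)$. Call an object $z$ *finite* if the objects $K$-isomorphic to $z$ form finitely many isomorphism classes in $Z(E)$.

### The reduction and the top

Put
$$N=JM+MJ,\qquad K_N=Z(K,M/N,d),\qquad E_N=(K_N,N,d).$$
Thus $K_N$ consists of the morphisms $f$ with $df\in N$. Then $E_N$ is a problem, and $Z(E_N)=Z(E)$.

By the Leibniz rule, $N+dJ$ is a sub-bimodule of $M$. So we also have the problem
$$\bar E=(\bar K,\bar M,d),\qquad \bar K=K/J,\qquad \bar M=M/(N+dJ).$$
The functor $K_N\to Z(\bar E)$ is the identity on objects. It is full: if $df=n+dj$ with $n\in N$ and $j\in J$, then $f-j\in K_N$. It reflects isomorphisms, and its kernel on each endomorphism ring is nilpotent. Hence $K_N$ and $Z(\bar E)$ have the same isomorphism classes and the same indecomposables.

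Local finiteness passes from $E$ to $E_N$, because every indecomposable of $K_N$ has an indecomposable $K$-summand. It passes to $\bar E$, because non-isomorphic indecomposables of $K_N$ are non-isomorphic indecomposables of $Z(E)$. A finite object of $E$ is clearly finite in $E_N$ and in $\bar E$.

Let $Q(E)$ be the following quiver. Its vertices are the isomorphism classes of indecomposables of $K$. The number of arrows $x\to y$ is the length of the $D_y$-$D_x$-bimodule $\bar M(x,y)$. Cycles are understood in the underlying graph, and include loops and double edges.

**Lemma 3.**

(a) *If $E$ is locally finite, every component of $Q(E)$ is a finite tree.*

(b) *If $k$ is infinite and $K=\operatorname{add}z$ for a finite object $z$, then $Q(E)$ is a forest.*

*Proof.* We adapt arguments of Tits and of Ringel [R]. Replace $E$ by $\bar E$. Write $Z=Z(E)$, and let $H=\operatorname{coker}d$, which is a $Z$-bimodule. Put
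$$q(y)=\dim K(y,y)-\dim M(y,y)=\dim Z(y,y)-\dim H(y,y).$$
Suppose there is a cycle with distinct vertices $x_1,\dots,x_r$, and let $y=\bigoplus x_i$. The $i$-th edge contributes at least $\dim D_{x_i}$ to $\dim M(y,y)$. Since $K(y,y)=\prod D_{x_i}$, we get $q(y)\le0$.

(a) Among the objects $K$-isomorphic to the sum of $n$ copies of $y$, choose $w=w_n$ with $\dim Z(w,w)$ minimal. We claim that $H(w',w'')=0$ whenever $w=w'\oplus w''$ in $Z$.

Otherwise choose $m\in M(w',w'')$ outside the image of $d$. By (2), $Z(w^m,w^m)$ is isomorphic to the space of $f\in K(w,w)$ satisfying
$$df+mf-fm=0.$$
Grade $K(w,w)$ and $M(w,w)$ by giving the components $w''\to w'$ degree $-1$, the diagonal components degree $0$, and the components $w'\to w''$ degree $1$. Then $d$ preserves degrees and $m$ has degree $1$. So the lowest homogeneous part of any solution $f$ is closed. This lowest part cannot be $1_{w'}$, since $f=1_{w'}+f_1$ would give $df_1+m=0$. Thus the associated graded space of the solution space is a proper subspace of $Z(w,w)$. This contradicts minimality and proves the claim.

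By the claim, $H(w_n,w_n)=\bigoplus H(v,v)$, where $v$ runs through the indecomposable $Z$-summands of $w_n$ of multiplicity one. By local finiteness, the indecomposable summands of all the $w_n$ lie in finitely many isomorphism classes. So $\dim H(w_n,w_n)$ is bounded. The number of summands of $w_n$, and hence $\dim Z(w_n,w_n)$, tends to infinity. This contradicts $q(w_n)=n^2q(y)\le0$. Therefore $Q(E)$ is a forest.

Now let $x$ be the direct sum in $Z$ of the vertices of a finite subtree. As there are no loops, $d$ vanishes on $K(x,x)$. Choose $m\in M(x,x)$ with a nonzero component on each edge. The only idempotents of $K(x,x)$ commuting with $m$ are $0$ and $1$, so $x^m$ is indecomposable in $Z$. An infinite component would contain arbitrarily large finite subtrees through one vertex, contradicting local finiteness.

(b) The object $y$ is a $K$-summand of $z$. By the Krull–Schmidt theorem in $Z$, the twists $y^m$ therefore form finitely many isomorphism classes. By (2), the corresponding classes in $M(y,y)$ are the sets
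$$\{gmg^{-1}-(dg)g^{-1}: g\in K(y,y)^\times\}.$$
The expression is unchanged when $g$ is multiplied by a scalar. So each set lies in a subvariety of dimension at most $\dim K(y,y)-1<\dim M(y,y)$. Finitely many such sets cannot cover $M(y,y)$ over an infinite field. ∎

## 4. The lifting theorem

A *covering of problems* from $E=(K,M,d)$ to $E'=(K',M',d)$ consists of a KS covering $F\colon K\to K'$ and a bimodule map $F\colon M\to M'(F-,F-)$, such that $Fd=dF$ and $(M,M')$ is covered.

**Proposition 4.** *Let $F\colon E\to E'$ be a covering of problems, and let $z$ be indecomposable in $Z(E')$. Assume one of the following:*

* (H1) *$E$ is locally finite;*
* (H2) *$E'$ is locally finite;*
* (H3) *$k$ is infinite and $z$ is finite.*

*Then $z$ has a frame $(z_t,\phi_t)$ for $K\to K'$ in which the $\phi_t$ are closed and the $z_t$ are pairwise non-isomorphic in $Z(E)$.*

*Proof.* We use induction on $\dim M'(z,z)$.

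**Step 0: restriction to the support.** Let $K'_0=\operatorname{add}_{K'}z$, and let $K_0$ be its full preimage in $K$. Restriction gives a covering of problems satisfying the same hypothesis.

A frame of $z$ for $K_0\to K_0'$ is also a frame for $K\to K'$. Indeed, the frames of the indecomposable $K'$-summands of $z$ show that $K'(F-,z)$ is a direct sum of functors represented by objects of $K_0$. So is $\bigoplus K(-,z_t)$. By Yoneda's lemma, restriction to $K_0$ is fully faithful on such functors, so it reflects isomorphisms between them.

We may thus assume $K'=\operatorname{add}z$. Then $J'$ is nilpotent, and so is $J$ by Lemma 2.

If $M'(z,z)=0$, then $M'=0$ and $M=0$. All morphisms are closed, and any reduced frame of $z$ will do. Assume from now on that $M'(z,z)\ne0$.

**Step 1: the pairs $(N,N')$ and $(N+dJ,N'+dJ')$ are covered.** In each pair, $F$ maps the first bimodule into the second. Injectivity in (1) is inherited from $(M,M')$, so we prove surjectivity.

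Let $w,x\in K'$ be indecomposable, with frames $(w_s,\psi_s)$ and $(x_t,\phi_t)$. Consider a product $gf$ with $f$ from $Fy$ to $w$ and $g$ from $w$ to $x$, where one factor is in $J'$ and the other in $M'$. As $w$ varies, such products span $N'(Fy,x)$. Since $(J,J')$ and $(M,M')$ are covered, we can write
$$f=\sum_s\psi_sF(f_s),\qquad g\psi_s=\sum_t\phi_tF(g_{ts}),$$
with components in $J$ or $M$ accordingly. Then $gf=\sum_t\phi_tF(\sum_sg_{ts}f_s)$, and the inner sums lie in $N$.

Next let $j=\sum\phi_tF(j_t)\in J'(Fy,x)$, with $j_t\in J$. Then
$$dj=\sum\phi_tF(dj_t)+\sum(d\phi_t)F(j_t),$$
and the last sum lies in $N'$. This proves the assertion.

Consequently the quotient pairs $(M/N,M'/N')$, $(\bar M,\bar M')$ and $(\bar K,\bar K')$ are covered.

**Step 2: each component of $Q(E)$ maps isomorphically onto a component of $Q(E')$.** Let $x\in K$ and $y\in K'$ be indecomposable. A reduced frame of $y$ gives
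$$\bar M'(Fx,y)\cong\bigoplus_t\bar M(x,y_t).$$
By Lemma 2, this is a decomposition of bimodules over the residue division algebras, and the $y_t$ are exactly the vertices over $y$. Together with the dual statement, this gives:

$(*)$ The number of arrows from $x$ to vertices over $y$ equals the number of arrows $Fx\to y$. The number of arrows to $x$ from vertices over $y$ equals the number of arrows $y\to Fx$.

We claim that $Q(E')$ is a forest. Under (H2) or (H3) this is Lemma 3. Under (H1), suppose that $C$ is the vertex set of a cycle. In the full subquiver on $C$, every vertex has in-degree plus out-degree at least two. By $(*)$, the same holds in the full subquiver on the nonempty preimage of $C$. But this subquiver is a disjoint union of finite trees by Lemma 3, a contradiction.

By $(*)$, the map $Q(E)\to Q(E')$ is now a graph covering of a forest. The assertion follows.

**Step 3: $E_N\to E'_{N'}$ is a covering of problems.** Let $w$ be indecomposable in $K'_{N'}$, and hence in $Z(\bar E')$.

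All indecomposable $K'$-summands of $w$ lie in one component $\Delta$ of $Q(E')$. To see this, let $e\in\bar K'(w,w)$ be the projection onto the summands in a given component. It commutes with $\bar M'(w,w)$, so $(1-2e)de=0$. Since $(1-2e)^2=1$, the idempotent $e$ is closed, and hence is $0$ or $1$.

Let $\Gamma$ be a component of $Q(E)$ over $\Delta$; there is at least one. By Steps 1 and 2, $F$ induces bijections
$$\bar K(x,y)\to\bar K'(Fx,Fy),\qquad \bar M(x,y)\to\bar M'(Fx,Fy)\tag{3}$$
whenever all indecomposable $K$-summands of $x$ and $y$ lie in $\Gamma$.

Choose such an object $x$ with an isomorphism $\psi\colon Fx\to w$ in $K'$. By (3) there is $m\in M(x,x)$ such that $Fm$ and $\psi^{-1}d\psi$ agree in $\bar M'$. Let $u\colon x\to w_\Gamma:=x^m$ be the twist. By (2), $\psi F(u)^{-1}$ is closed in $\bar E'$. Since $K'_{N'}\to Z(\bar E')$ is full and reflects isomorphisms, we obtain an isomorphism
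$$\phi_\Gamma\colon Fw_\Gamma\to w\quad\text{in }K'_{N'}.$$

We claim that $(w_\Gamma,\phi_\Gamma)_\Gamma$ is a frame of $w$ for $K\to K'$. The map
$$\theta\colon\bigoplus_\Gamma K(-,w_\Gamma)\to K'(F-,w)$$
is a map of projective right $K$-modules. Since $(J,J')$ is covered, its reduction modulo $J$ is
$$\bigoplus_\Gamma\bar K(-,w_\Gamma)\to\bar K'(F-,w).$$
Evaluate this at an indecomposable $y$. If $Fy\notin\Delta$, both sides vanish. Otherwise $y$ lies in exactly one $\Gamma$, and the map is bijective by (3).

Since $J$ is nilpotent, $\theta$ is onto, and so it splits. Its kernel then vanishes modulo $J$, and hence vanishes. This proves the claim.

By Lemma 1, this frame also makes the maps (1) bijective for $(N,N')$ and for $(M/N,M'/N')$. Since $d\phi_\Gamma\in N'$, the bijections for $(K,K')$ and $(M/N,M'/N')$ commute with $d$. Taking kernels shows that $(w_\Gamma,\phi_\Gamma)$ is a frame for $K_N\to K'_{N'}$. It is reduced, because the $w_\Gamma$ are non-isomorphic even in $K$.

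Thus $K_N\to K'_{N'}$ is a KS covering. With respect to it, both $(N,N')$ and $(K,K')$ are covered pairs of bimodules.

**Step 4: induction.** Since $K'=\operatorname{add}z$, $J'$ is nilpotent and $M'\neq0$, we have $\dim N'(z,z)<\dim M'(z,z)$. The covering $E_N\to E'_{N'}$ inherits the hypothesis.

By induction, $z$ has a frame for $K_N\to K'_{N'}$ with closed isomorphisms, whose members are pairwise non-isomorphic in $Z(E_N)=Z(E)$. By Lemma 1, applied to the covered pair $(K,K')$, it is also a frame for $K\to K'$. ∎

## 5. Proofs of Theorems A and B

For a locally bounded category $C$, define a problem $E_C$ as follows. Its objects are the maps $p\colon P_1\to P_0$ between finitely generated projective $C$-modules. Put
$$K(p,p')=\operatorname{Hom}(P_1,P_1')\times\operatorname{Hom}(P_0,P_0'),\qquad M(p,p')=\operatorname{Hom}(P_1,P_0'),$$
$$gmf=g_0mf_1,\qquad d(f_1,f_0)=p'f_1-f_0p.$$
Axiom (T) holds with $p^m=p+m$ and $u=(1,1)$.

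The category $Z(E_C)$ is the usual category of maps between projectives. Its indecomposables are the minimal presentations of indecomposable modules, together with $P\to0$ and $1\colon P\to P$ for indecomposable projective $P$.

If $C$ is locally representation-finite, then $E_C$ is locally finite. Indeed, suppose $C(c,-)$ occurs in the minimal presentation $P_1\to P_0$ of $X$. Then $P_0(c)\ne0$. So $X(b)\neq0$ for one of the finitely many $b$ with $C(b,c)\neq0$.

For any covering functor $F\colon A\to B$, the push-down gives a covering of problems $E_A\to E_B$. The frames of the $K$-indecomposables $B(i,-)\to0$ and $0\to B(i,-)$ are indexed by the fibre of $i$.

**Lemma 5.** *Let $U$ be an indecomposable $B$-module. Suppose that $A$ or $B$ is locally representation-finite, or that the hypotheses of Theorem B hold. Then $U$ has a reduced frame $(X_t,\psi_t)$ for $F_\lambda\colon\operatorname{mod}A\to\operatorname{mod}B$, and $F_\bullet U\cong\bigoplus_tX_t$.*

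*Proof.* Let $p\colon P_1\to P_0$ be the minimal presentation of $U$. A map between these two projectives is determined up to isomorphism by its cokernel. So the hypotheses of Theorem B imply (H3), and Proposition 4 applies to $p$ in every case.

Let $p_t\colon P_{1,t}\to P_{0,t}$ be the members of the resulting frame, and put $X_t=\operatorname{coker}p_t$. The closed isomorphisms $F_\lambda p_t\cong p$ induce isomorphisms $\psi_t\colon F_\lambda X_t\to U$. Each $p_t$ is indecomposable with nonzero cokernel, so it is a minimal presentation. Hence the $X_t$ are pairwise non-isomorphic.

For $r=0,1$, the $P_{r,t}$ form a frame of $P_r$ for $\operatorname{proj}A\to\operatorname{proj}B$. The first bijection in (1), evaluated at the modules $A(a,-)$, says that the adjoint map $\bigoplus_tP_{r,t}\to F_\bullet P_r$ is invertible. Taking cokernels gives
$$\bigoplus_tX_t\cong F_\bullet U,\tag{4}$$
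via the adjoints of the $\psi_t$. Applying $\operatorname{Hom}(Y,-)$ for $Y\in\operatorname{mod}A$ gives the first bijection in (1) for $(X_t,\psi_t)$.

The natural map
$$\bigoplus_t\operatorname{Hom}(P_{r,t},Y)\to\operatorname{Hom}(P_r,F_\lambda Y)$$
is bijective for projective $Y$. Both sides are exact in $Y$, so it is bijective for all $Y\in\operatorname{mod}A$. Taking kernels of the maps induced by the $p_t$ and by $p$ gives the second bijection. ∎

**Proof of Theorem B.** Any $X$ with $F_\lambda X\cong U$ is indecomposable, because $F_\lambda$ preserves dimension. So the theorem follows from Lemmas 5 and 2(a). ∎

**Proof of Theorem A.** Suppose that $A$ or $B$ is locally representation-finite. By Lemma 5, $F_\lambda\colon\operatorname{mod}A\to\operatorname{mod}B$ is a KS covering. Lemma 2 and formula (4) give parts 1 and 2. The covering functor in part 1 is obtained by taking the $X_t$ as representatives and transporting morphisms along the $\psi_t$.

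For $a\in A$, formula (4) gives $U(Fa)\cong\bigoplus_tX_t(a)$. So $F_\lambda$ maps the classes of indecomposables nonzero at $a$ onto the classes of indecomposables nonzero at $Fa$, with finite fibres. Hence both $A$ and $B$ are locally representation-finite.

Let $0\to X'\to Y\xrightarrow{g}X\to0$ be almost split. Its push-down is exact with indecomposable end terms, and $F_\lambda g$ is radical. By Lemma 2(b), any radical map from an indecomposable $U$ to $F_\lambda X$ has the form $\sum F_\lambda(h_t)\psi_t^{-1}$ with all $h_t$ radical. Each $h_t$ factors through $g$, so the sum factors through $F_\lambda g$. Thus the push-down is almost split.

Finally, $F_\rho=DF^{\mathrm{op}}_\lambda D$ on $\operatorname{mod}A$, where $D$ is $k$-duality. Let $X$ be indecomposable. Parts 1 and 2 for $F^{\mathrm{op}}$ show that $U=F_\rho X$ is indecomposable and that $X$ is a summand of $F_\bullet U$. By (4) and Krull–Schmidt, $X\cong X_t$ for some $t$. Hence $F_\lambda X\cong F_\rho X$. ∎

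## 6. Proof of Theorem C

From now on $k$ is algebraically closed.

For $s\in\{0,1\}$, let $A_s$ have vertices $(r,i)$ with $r\in\{0,1,2\}$ and $i\in\mathbb Z/2$. For $r=0,1$ it has arrows
$$v\colon(r,i)\to(r+1,i),\qquad u\colon(r,i)\to(r+1,i+1),$$
with relations $uv=vu$ and $u^2=sv^2$.

Let $B_s$ have quiver $0\rightrightarrows1\rightrightarrows2$, with each pair of arrows labelled $x,y$, and relations $xy=yx$ and $x^2=s\,xy$.

**The coverings.** Send $(r,i)$ to $r$, each arrow $v$ to $y$, and the arrow $u$ starting at $(r,i)$ to $\ell_i$, where
$$
\begin{aligned}
A_0\to B_1&:\quad \ell_0=x, &\ell_1&=y-x,\\
A_1\to B_0&:\quad \ell_0=y+x, &\ell_1&=y-x.
\end{aligned}
$$
In the first case $\ell_0\ell_1=\ell_1\ell_0=0$. In the second case $\ell_0\ell_1=\ell_1\ell_0=y^2$. In both cases $\ell_i$ commutes with $y$. So the relations are respected.

The paths of length one starting or ending at a given vertex, if there are any, have basis $v,u$. This maps to a basis $y,\ell_i$ of the corresponding space downstairs. In length two, the basis $v^2,uv$ maps to a basis $y^2,\ell_iy$ of the space of morphisms $0\to2$. So both functors are coverings of degree two.

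**$B_1$ and $A_1$ are tame.** In terms of the arrows $x$ and $z=y-x$, the relations of $B_1$ are $xz=zx=0$. So $B_1$ is gentle, and hence tame [BR]. The algebra $A_1$ is the algebra of Geiss and de la Peña, which is tame in every characteristic [GP]; see also [PR, §1.3, Example (a)].

**$A_0$ and $B_0$ are wild.** Define $\tilde A$ like $A_0$, but with $i\in\mathbb Z$. Translation in $i$ gives Galois coverings
$$\tilde A\to\tilde A/2\mathbb Z=A_0,\qquad \tilde A\to\tilde A/\mathbb Z=B_0.$$
By [PR, Theorem 0.2(b)] and Drozd's dichotomy, it suffices to show that $\tilde A$ is not tame.

The Tits form of a tame triangular algebra is non-negative on dimension vectors [P2]. Write $a_i,b_i,c_i$ for the coordinates at $(0,i),(1,i),(2,i)$. There is one relation from $(0,i)$ to each of $(2,i+1)$ and $(2,i+2)$. So the Tits form of $\tilde A$ is
$$
\begin{aligned}
q&=\sum_i\Big(a_i^2+b_i^2+c_i^2-a_i(b_i+b_{i+1})-b_i(c_i+c_{i+1})+a_i(c_{i+1}+c_{i+2})\Big)\\
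&=\tfrac12\sum_i(b_i-c_{i+1}-a_i-a_{i-1})^2+\tfrac12\sum_i(b_i-c_i)^2-\sum_ia_ia_{i-1}.
\end{aligned}
$$
Take the following vector, with all other coordinates zero.

| $i$ | $-5$ | $-4$ | $-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ |
|---|---|---|---|---|---|---|---|---|
| $a_i$ | 0 | 0 | 0 | 0 | 0 | 3 | 3 | 0 |
| $b_i$ | 2 | 4 | 6 | 8 | 10 | 12 | 9 | 3 |
| $c_i$ | 1 | 3 | 5 | 7 | 9 | 11 | 9 | 3 |

Then $q=3+3-9=-3$. So the finite-dimensional quotient of $\tilde A$ by the vertices outside this support is not tame, and neither is $\tilde A$. ∎

## 7. Proof of Theorem D

One implication is [PR, Theorem 0.2(b)]. For the other, assume that $A$ is tame.

We use de la Peña's criterion [P1], as stated in [PR, §4.2]. The category $B$ is tame if, for each object $i$ and each integer $e$, there are finitely many $B$-$k[T]$-bimodules $L$, finitely generated over $k[T]$, with the following property: every indecomposable $U$ with $U(i)\ne0$ and $\dim U=e$ is a summand of some $L\otimes_{k[T]}k[T]/(T-\lambda)$.

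Fix $i$ and $e$, and let $U$ be such a module. Since $F$ is balanced, $F_\lambda=F_\rho$ on $\operatorname{mod}A$ [PR, Lemma 1.3]. For $X\in\operatorname{mod}A$, any maps $\iota\colon X\to F_\bullet U$ and $\pi\colon F_\bullet U\to X$ therefore have composable adjoints
$$U\to F_\rho X=F_\lambda X\to U.$$
The composite $\gamma$ acts on $U(j)$ as $\sum_{Fa=j}\iota_a\pi_a$.

*Case 1.* Let $n$ be the degree. Take $X=F_\bullet U$ and $\iota=\pi=1$. Then $\gamma=n\cdot1_U$ is invertible. So $U$ is a summand of $F_\lambda X'$ for an indecomposable summand $X'$ of $X$. This module has dimension at most $ne$, and it is nonzero at one of the $n$ objects over $i$.

*Case 2.* Fix $a$ over $i$. Local support-finiteness means that the union $S$ of the supports of the indecomposables nonzero at $a$ is finite. As in [DS], we split off a finite-dimensional summand of $Y=F_\bullet U$.

Let $S'\supseteq S$ be the finite set of objects with a nonzero morphism to an object of $S$. Let $Y'$ be the submodule of $Y$ generated by the spaces $Y(b)$ with $b\in S'$. It is finite-dimensional, and it has an indecomposable summand $X$ with $X(a)\neq0$. The support of $X$ lies in $S$, so $\dim X\le|S|e$.

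The modules $Y$ and $Y'$ agree on $S'$, and every nonzero morphism ending in $S$ starts in $S'$. So the projection $Y'\to X$ extends by zero outside $S'$ to a homomorphism $\pi\colon Y\to X$. Let $\iota$ be the inclusion. Then $\pi\iota=1$, and
$$\operatorname{tr}\gamma=\dim X\neq0.$$
Since $\operatorname{End}U$ is local and $\gamma$ is not nilpotent, $\gamma$ is invertible. So $U$ is a summand of $F_\lambda X$.

In both cases $U$ is a summand of the push-down of an indecomposable of bounded dimension which is nonzero at one of finitely many objects. The bound and the objects depend only on $i$ and $e$. Since $A$ is tame, these indecomposables are specializations of finitely many $A$-$k[T]$-bimodules that are finitely generated over $k[T]$. The functor $F_\lambda$ preserves finite generation over $k[T]$ and commutes with specialization. So the push-downs of these bimodules satisfy the criterion, and $B$ is tame. ∎
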